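\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\interior}[1]{{\rm int}(#1)}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\matF}{\mathbb{F}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Area}{{\rm Area}}

\title{Hyperbolic Dehn filling in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martelli and Riolo joined two cusped hyperbolic four-manifolds by a path of cone-manifolds, along which one cusp is filled and another is opened. We construct such a path in dimension five. It is singular along two three-tori that cross orthogonally, and the two cone angles run through the whole interval $(0,2\pi)$ in opposite directions.

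We also construct a path of \emph{closed} cone four-manifolds with the same behaviour, and we prove that no path of this kind exists in dimension six or more.

The main ingredient is a deformation of the right-angled five-dimensional polytope with sixteen walls, in which eight ideal vertices open into Lambert cubes.
\end{abstract}

\maketitle

\section{Introduction}
A cusp of an orientable hyperbolic three-manifold can always be closed up continuously: by Thurston's Dehn filling theorem, it may be replaced with a short singular geodesic whose cone angle grows from zero. No such theorem is available in dimension $n\geq 4$, where the holonomy of a complete finite-volume hyperbolic manifold is locally rigid \cite{GR}. Martelli and Riolo \cite{MR} nevertheless found a hyperbolic four-manifold in which a cusp can be filled, provided that a geodesic surface becomes singular at the same time.

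We determine here the dimensions $n\geq 4$ in which their phenomenon occurs: these are exactly four and five. We also show that in dimension four all the cusps can be filled at once.

\subsection*{Filling paths}
Let $M$ be a compact $n$-manifold, and let $T,K\subset \interior M$ be two non-empty closed submanifolds of codimension two. A \emph{filling path} on $(M,T,K)$ is an analytic path $\{M_t\}_{t\in(0,1)}$ of complete finite-volume hyperbolic cone structures on $\interior M$, singular along $T$ and $K$, which cross orthogonally. The cone angle $\alpha$ of $T$ increases from $0$ to $2\pi$, and the cone angle $\beta$ of $K$ decreases from $2\pi$ to $0$. At its endpoints the path converges to two non-singular, complete, finite-volume hyperbolic manifolds
$$M_0=\interior M\setminus T,\qquad M_1=\interior M\setminus K,$$
in which $K\setminus T$ and $T\setminus K$ respectively are totally geodesic. Details are given in Definition \ref{path:defn}.

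In these terms, \cite[Theorem 1.1]{MR} provides a filling path on a non-orientable four-manifold bounded by a three-torus. There $T$ is a torus, $K$ is a Klein bottle, and both endpoints have volume $\frac 83\pi^2$.

\subsection*{Main result}
Our main theorem carries this picture to the next dimension.

\begin{teo}\label{main:teo}
There is a compact orientable five-manifold $M$, bounded by four four-tori, that contains two three-tori $T,K\subset \interior M$ with trivial normal bundles meeting in twelve circles, such that $(M,T,K)$ supports a filling path $M_t$.

The cone angles $\alpha,\beta\in(0,2\pi)$ of $T$ and $K$, and the length $\ell$ of each of the twelve circles, satisfy
$$\cos^2\frac\alpha4+\cos\frac\alpha4\cos\frac\beta4+\cos^2\frac\beta4=1,\qquad \cosh\frac\ell4=\cos\frac\alpha4+\cos\frac\beta4 .$$
Each of the hyperbolic five-manifolds $M_0$ and $M_1$ has five cusps and volume $28\zeta(3)$.
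\end{teo}

To our knowledge, this is the first hyperbolic Dehn filling of this kind above dimension four. It concerns a well-known manifold: $M_0$ is covered by the hyperbolic five-manifold with 40 cusps that Italiano, Martelli and Migliorini \cite{IMM} proved to fibre over the circle, and the lifted path fills its eight large cusps. See Corollary \ref{IMM:cor}.

\subsection*{Closed cone-manifolds}
Both in Theorem \ref{main:teo} and in \cite{MR}, some cusps stay open during the whole deformation. In dimension four they can be avoided without increasing the volume of the endpoints.

\begin{teo}\label{closed:teo}
There is a filling path $M_t$ on a closed four-manifold $M$ with $\chi(M)=2$. Each of $T$ and $K$ consists of four disjoint Klein bottles with trivial normal bundles, and $T\cap K$ consists of ten points. We have
$$\sec\frac\alpha6+\sec\frac\beta6=3,\qquad \Area(T)=10(2\pi-\beta),\qquad \Area(K)=10(2\pi-\alpha),$$
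$$\Vol(M_t)=\frac{8\pi^2}3+\frac{10}3(2\pi-\alpha)(2\pi-\beta).$$
The hyperbolic manifolds $M_0=M\setminus T$ and $M_1=M\setminus K$ have volume $\frac 83\pi^2$.
\end{teo}

The orientable double cover of $M$ is a closed example that is singular along tori. Two features of \cite{MR} are not reproduced here: the surfaces $T$ and $K$ in Theorem \ref{closed:teo} are disconnected, and in both our theorems $M_0$ and $M_1$ are commensurable.

\subsection*{Higher dimensions}
The dimension in Theorem \ref{main:teo} cannot be raised, even if one asks for only one endpoint of the path.

\begin{teo}\label{six:teo}
Let $X$ be a hyperbolic cone $n$-manifold, singular along two embedded codimension-two submanifolds $T$ and $K$ that cross orthogonally, with $T$ compact and non-empty. If $X\setminus T$ has a complete finite-volume hyperbolic metric in which $K\setminus T$ is totally geodesic, then $n\leq 5$.
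\end{teo}

\begin{cor}
Filling paths exist in dimension $n\geq 4$ if and only if $n=4$ or $5$.
\end{cor}

\subsection*{Related work}
The example of \cite{MR} rests on a deformation of the ideal 24-cell due to Kerckhoff and Storm \cite{KS}, which Riolo and Seppi \cite{RS} later continued into anti-de Sitter geometry. In dimension five, Yukita \cite{Y} studied the analogous construction for a right-angled polytope with 48 walls and found local rigidity instead.

More is known if the filled space is not required to be hyperbolic: there are Einstein \cite{A}, ${\rm CAT}(0)$ \cite{FM}, and convex projective \cite{CLM} fillings. The work closest to Theorem \ref{closed:teo} is that of Lee, Marquis and Riolo \cite{LMR}, who fill all the cusps of a hyperbolic four-manifold through \emph{projective} cone-manifolds. They open the ideal vertices of the rectified simplex to get a bitruncated simplex, and they use a gluing pattern of Kolpakov and Slavich \cite{KoSl}. We borrow both ideas, and we remain in hyperbolic geometry by letting a second angle vary. The introduction of \cite{LMR} also points to a further work on four-dimensional hyperbolic Dehn filling, which we believe to be joint with Yukita. We have not seen it, and it may overlap with Theorem \ref{closed:teo}.

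\subsection*{Sketch of the proof}
We follow the strategy of \cite{MR}: first deform a polytope, then glue copies of it.

The right-angled polytope $P^5\subset\matH^5$ of \cite{PV,RT} has two opposite ideal vertices, and each of its sixteen walls is incident to exactly one of them. It is therefore the intersection of two cones over a four-cube, with a common axis. We identify the directions normal to the axis with the quaternions, rotate one cone by right multiplication with a unit quaternion, and slide it along the axis. For a suitable screw motion, 72 of the 80 right dihedral angles are preserved, although sixteen hyperplanes in $\matH^5$ depend on only 65 parameters up to isometry. Eight ideal vertices open into Lambert cubes, and eight other Lambert cubes eventually shrink to ideal vertices.

We glue 256 copies of this polytope with the colouring of \cite{IMM}, and we divide by a free action of the quaternion group to make $T$ and $K$ connected. All the verifications are done by hand.

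\subsection*{Structure of the paper}
Section \ref{preliminaries:section} fixes the terminology on polytopes and cone-manifolds. The two families of polytopes are studied in Section \ref{polytopes:section}, and they are assembled in Section \ref{manifolds:section} to prove Theorems \ref{main:teo} and \ref{closed:teo}. Theorem \ref{six:teo} is proved in Section \ref{higher:section}, independently of the constructions.

\section{Preliminaries}\label{preliminaries:section}

We work in the hyperboloid model $\matH^n\subset\matR^{1,n}$, with basis $e_0,\ldots,e_n$ and product $\langle x,y\rangle=-x_0y_0+x_1y_1+\cdots+x_ny_n$. We always assume $n\geq 4$.

\subsection{Acute-angled polytopes}\label{acute:subsection}
Consider finitely many unit space-like vectors $w$ that span $\matR^{1,n}$, have $w_0>0$, and have pairwise non-positive products. The inequalities $\langle x,w\rangle\leq 0$ define an \emph{acute-angled polytope} $P\subset\matH^n$, which contains $e_0$ in its interior. Its strata of codimension one and two are the \emph{walls} and the \emph{ridges}. Each vector determines a wall, and we use the same symbol for both.

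Two walls with product $-\cos\vartheta>-1$ meet with dihedral angle $\vartheta$, and we call them \emph{adjacent}. If the product is $-\cosh d<-1$, their hyperplanes lie at distance $d$. A set of walls is \emph{elliptic} if its Gram matrix is positive definite. It is \emph{Euclidean} if its Gram matrix is that of a compact Euclidean $(n-1)$-polytope, which is then a product of simplices.

We use the following results of Vinberg \cite[Section 3 and Proposition 4.2]{Vin}, also recalled in \cite[Section 2.2]{MR}.

\begin{teo}\label{Vinberg:teo}
Let $P\subset\matH^n$ be an acute-angled polytope.
\begin{enumerate}
\item Assigning to a stratum the walls that contain it gives a bijection between the strata of codimension $k$ and the elliptic sets of $k$ walls.
\item Every Euclidean set is the set of all walls incident to some ideal vertex, and describes its link. If $P$ has finite volume, all ideal vertices arise in this way.
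\item Suppose that $P$ has an edge. Then $P$ has finite volume if and only if every elliptic set of $n-1$ walls is contained in two sets, each of which is either elliptic with $n$ walls or Euclidean. It is compact if and only if these two sets are always elliptic.
\end{enumerate}
\end{teo}

The two sets in (3) are the endpoints of the edge. In a finite-volume polytope every vertex is an endpoint of some edge, so in checking (3) one also finds all the vertices.

\subsection{Cone-manifolds}
We refer to \cite{McM,Th} for hyperbolic cone-manifolds in general, and describe only those that we need. Let $E_\alpha$ be the two-dimensional Euclidean cone of angle $\alpha$.

Let $T$ and $K$ be properly embedded codimension-two submanifolds of an $n$-manifold $X$. A hyperbolic cone structure on $X$ is \emph{singular along $T$ and $K$, which cross orthogonally}, if its tangent cone is
$$\matR^n,\qquad \matR^{n-2}\times E_\alpha,\qquad \matR^{n-2}\times E_\beta,\qquad \matR^{n-4}\times E_\alpha\times E_\beta$$
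at the points of $X\setminus(T\cup K)$, $T\setminus K$, $K\setminus T$, $T\cap K$ respectively. In these models $T$ and $K$ correspond to the apexes of $E_\alpha$ and $E_\beta$. Each of the four sets just listed inherits a non-singular hyperbolic metric. For $n=4$ these are the singularities of \cite[Theorem 1.1]{MR}. Throughout, a structure on a manifold is a metric that induces its topology.

\begin{defn}\label{path:defn}
Let $M$ be a compact connected $n$-manifold, and let $T,K\subset\interior M$ be non-empty closed submanifolds of codimension two, possibly disconnected. A \emph{filling path} on $(M,T,K)$ is a family $\{M_t\}_{t\in[0,1]}$ with the following properties.
\begin{enumerate}
\item For $t\in(0,1)$, $M_t$ is a complete finite-volume hyperbolic cone structure on $\interior M$, singular along $T$ and $K$, which cross orthogonally. The angle $\alpha$ increases from $0$ to $2\pi$, and $\beta$ decreases from $2\pi$ to $0$.
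\item $M_0$ is a complete finite-volume hyperbolic structure on $\interior M\setminus T$ in which $K\setminus T$ is totally geodesic. The same holds for $M_1$, with $T$ and $K$ exchanged.
\item As $t\to 0$ and $t\to 1$, the space $M_t$ converges to $M_0$ and $M_1$ in the pointed Gromov--Hausdorff sense.
\item The holonomy of $\interior M\setminus(T\cup K)$ depends analytically on $t\in[0,1]$.
\end{enumerate}
\end{defn}

\section{The polytopes}\label{polytopes:section}

We first isolate the properties that a family of polytopes needs in order to produce a filling path. They are modelled on the behaviour of the Kerckhoff--Storm polytopes in \cite{MR}, from where we also take the colours red and green. We then exhibit one such family in $\matH^5$ and one in $\matH^4$.

\subsection{Admissible families}
Let $P_t\subset\matH^n$, for $t\in[0,1]$, be acute-angled polytopes whose defining vectors depend analytically on $t$. Suppose that some pairs of walls are declared \emph{red} and some others \emph{green}, with at least one pair of each kind.

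\begin{defn}
Let $m\geq 2$ be an integer. The family $P_t$ is \emph{$m$-admissible} if the following hold.
\begin{itemize}
\item[(A1)] Red pairs have product $-\cos\theta$ and green pairs have product $-\cos\varphi$. As $t$ goes from $0$ to $1$, the angle $\theta$ increases strictly from $0$ to $\frac\pi m$, and $\varphi$ decreases strictly from $\frac\pi m$ to $0$.
\item[(A2)] For $t\in(0,1)$, an elliptic set contains at most one red and at most one green pair. These have no wall in common, and all its other pairs are orthogonal.
\item[(A3)] For $t\in(0,1)$, the polytope $P_t$ has finite volume, and its elliptic and Euclidean sets do not depend on $t$. These Euclidean sets remain Euclidean at $t=0,1$.
\item[(A4)] For $t\in(0,1)$, every red or green ridge $R$ is compact. The set $S_R$ of all walls that intersect $R$ becomes Euclidean at $t=0$ if $R$ is red, and at $t=1$ if $R$ is green.
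\end{itemize}
A \emph{symmetry} of the family is an isometry of $\matH^n$ that fixes $e_0$ and permutes the defining vectors, in the same way for all $t$, preserving the red pairs and the green pairs.
\end{defn}

The next two lemmas say that $P_0$ is obtained by sending the red ridges to infinity. They apply equally to $P_1$ and the green ridges.

\begin{lemma}\label{limit:lemma}
Let the family be admissible and let $t\in(0,1)$. The polytope $P_0$ has finite volume. Its elliptic sets are those of $P_t$ that contain no red pair. Its Euclidean sets are those of $P_t$, together with one new set $S_R$ for each red ridge $R$.
\end{lemma}
\begin{proof}
A set that is elliptic at time $0$ stays elliptic at nearby times, and contains no red pair because $\theta(0)=0$. Conversely, by (A1) and (A2), an elliptic set of $P_t$ with no red pair is still elliptic at time $0$.

Let $R$ be a red ridge. By (A2), the two walls containing $R$ are orthogonal to all the other walls in $S_R$. A second red pair in $S_R$ would then form an elliptic set together with the first, contradicting (A2). Hence the sets $S_R$ are distinct. None of them is Euclidean at time $t$: since $R$ is compact, the vectors in $S_R$ span $\matR^{1,n}$.

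An edge of $P_0$ corresponds to an edge of $P_t$ contained in no red ridge. Take the sets of walls at its two endpoints in $P_t$, and if an endpoint lies in a red ridge $R$, enlarge its set to $S_R$. By convexity the endpoints do not lie in the same red ridge, so we get two distinct sets. Both are elliptic or Euclidean at time $0$, and Theorem \ref{Vinberg:teo} gives the remaining assertions.
\end{proof}

\begin{lemma}\label{topology:lemma}
Let $\Gamma$ be a finite group of symmetries of an admissible family. For all $t,t'\in(0,1)$ there are $\Gamma$-equivariant homeomorphisms
$$P_t\longrightarrow P_{t'},\qquad P_0\longrightarrow P_t\setminus\{\text{red ridges}\}$$
that preserve each wall. As $t\to 0$, the second can be chosen to converge smoothly to the identity on any given compact subset of $P_0$.
\end{lemma}
\begin{proof}
In the Klein model the closure $\overline{P_t}$ is a Euclidean polytope, on which $\Gamma$ acts linearly. Choose a $\Gamma$-invariant system of affine hyperplanes that cut from $\overline{P_0}$ small disjoint caps around the ideal vertices, missing the given compact set. What remains is a simple Euclidean polytope $P_0'$, because the links are products of simplices.

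For small $t$ the same hyperplanes truncate $\overline{P_t}$ to a simple polytope $P_t'$ with the same combinatorics as $P_0'$. By integrating a lift of $\partial/\partial t$ tangent to the strata of this smooth family, we get diffeomorphisms $P_0'\to P_t'$ that tend to the identity.

We now look at the caps. Each vertex of $\overline{P_t}$ tends to the unique vertex of $\overline{P_0}$ lying on all its walls. By Lemma \ref{limit:lemma}, for small $t\geq 0$ the vertices of $\overline{P_t}$ in a given cap $C$ are precisely those of a face $Z$, which is either an ideal vertex or a red ridge. Let $h\geq 0$ be the sum of the affine functions defining the walls incident to the whole of $Z$. It vanishes on $\overline{P_t}$ exactly along $Z$.

If $x\in C\setminus Z$, the smallest face of $\overline{P_t}$ containing $x$ has a vertex $z$ in $C$, hence in $Z$. Near $x$, the constant vector field $z-x$ is tangent to all strata, decreases $h$, and points into $C$ along the cutting hyperplane. A partition of unity gives a field on $C\setminus Z$ with these properties, which we normalise so that $h$ decreases at unit speed. Its flow identifies $C\setminus Z$ with $(C\cap P_t')\times[0,1)$, preserving the walls. The map $P_0'\to P_t'$ therefore extends over the caps to the second homeomorphism, for small $t$.

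The same argument near a time in $(0,1)$, where every $Z$ is an ideal vertex, gives the first homeomorphism for $t'$ close to $t$. We obtain the general case by composition. All these maps are equivariant if the vector fields are averaged over $\Gamma$.
\end{proof}

\subsection{The five-dimensional family}\label{five:subsection}
We identify the span of $e_1,\ldots,e_4$ in $\matR^{1,5}$ with the quaternions, and we write $Q=\{\pm1,\pm i,\pm j,\pm k\}$. For $t\in[0,1]$ we set
$$r=\sin\frac{(2t-1)\pi}6,\qquad s=\frac1{\sqrt3}\cos\frac{(2t-1)\pi}6,$$
$$q=r+s(i+j+k),\qquad u_\pm=\sqrt{\frac s2}\,(e_0\pm e_5).$$
The quaternion $q$ has norm one, since $r^2+3s^2=1$. The vectors $u_\pm$ are light-like, and $\langle u_+,u_-\rangle=-s$.

\begin{defn}
The polytope $P_t\subset\matH^5$ is defined by the sixteen unit vectors
$$A_g=g+u_+,\qquad B_g=gq+u_-,\qquad g\in Q.$$
The eight pairs $\{A_g,B_g\}$ are red, and the eight pairs $\{A_{-g},B_g\}$ are green.
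\end{defn}

\subsection*{Dihedral angles}
For $g\neq h$, the products $\langle A_g,A_h\rangle$ and $\langle B_g,B_h\rangle$ equal $-1$ if $h=-g$, and vanish otherwise. The mixed products are
\begin{equation}\label{Gram:eqn}
\langle A_h,B_g\rangle=\langle g^{-1}h,q\rangle-s=
\begin{cases}
0 & \text{if } g^{-1}h\in\{i,j,k\},\\
-2s & \text{if } g^{-1}h\in\{-i,-j,-k\},\\
-(s-r) & \text{if } g^{-1}h=1,\\
-(s+r) & \text{if } g^{-1}h=-1.
\end{cases}
\end{equation}
We have $2s\geq 1$, with equality exactly at $t=0,1$. The red and green angles are given by
$$\cos\theta=s-r=\frac2{\sqrt3}\sin\frac{(1-t)\pi}3,\qquad \cos\varphi=s+r=\frac2{\sqrt3}\sin\frac{t\pi}3 .$$
The sixteen vectors span $\matR^{1,5}$, so $P_t$ is acute-angled in the sense of Section \ref{acute:subsection}, and (A1) holds with $m=2$. We record that
\begin{equation}\label{relation:eqn}
\cos^2\theta+\cos\theta\cos\varphi+\cos^2\varphi=3s^2+r^2=1,\qquad \cos\theta+\cos\varphi=2s.
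\end{equation}

\subsection*{Symmetries}
The group $Q$ acts by left multiplication on the quaternions, fixing $e_0$ and $e_5$, and these isometries are symmetries of the family. (This action is used in \cite{IMM} for the undeformed polytope.) The automorphism $i\mapsto j\mapsto k\mapsto i$ fixes $q$, so it is also a symmetry.

We will also use the permutation of the walls
$$\omega\colon\quad A_g\longmapsto B_{-g},\qquad B_g\longmapsto A_g .$$
It replaces the element $d=g^{-1}h$ in \eqref{Gram:eqn} with $-d^{-1}$, an operation that exchanges $\pm 1$ and fixes the rest of $Q$. Since $t\mapsto 1-t$ preserves $s$ and changes the sign of $r$, the permutation $\omega$ is induced by an isometry $P_t\to P_{1-t}$. It exchanges the red and the green pairs.

\subsection*{The strata}
Let $t\in(0,1)$. By \eqref{Gram:eqn}, the walls $A_h$ and $B_g$ are adjacent if and only if $h$ belongs to $D(g)=g\cdot\{\pm1,i,j,k\}$. We will need the following values:
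\begin{align*}
D(1)&=\{\pm1,i,j,k\}, & D(j)&=\{\pm j,-1,i,-k\},\\
D(i)&=\{\pm i,-1,-j,k\}, & D(k)&=\{\pm k,-1,-i,j\},\\
D(-i)&=\{\pm i,1,j,-k\}, & D(-k)&=\{\pm k,1,i,-j\}.
\end{align*}

\begin{lemma}\label{elliptic:lemma}
For $t\in(0,1)$, a set of walls is elliptic if and only if its elements are pairwise adjacent. Moreover (A2) holds.
\end{lemma}
\begin{proof}
The walls of an elliptic set are certainly pairwise adjacent. Conversely, let $S$ be a set of pairwise adjacent walls. Every pair in $S$ is red, green, or orthogonal.

Each wall has one red and one green partner. These two are of the form $A_{\pm g}$ or $B_{\pm g}$, so they are not adjacent. Hence the red and green pairs in $S$ are disjoint, and the Gram matrix of $S$ splits into positive definite blocks of size one and two.

If $S$ contained two red pairs $\{A_g,B_g\}$ and $\{A_h,B_h\}$, then $h\neq\pm g$, and both $g^{-1}h$ and its inverse would lie in $\{i,j,k\}$. This is impossible. By applying $\omega$ we also exclude two green pairs.
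\end{proof}

\begin{table}
\centering
$$\begin{array}{l|cc}
\text{edge} & \multicolumn{2}{c}{\text{endpoints}}\\
\hline
A_1,\ A_i,\ A_j,\ A_k & u_+ & B_1\\
A_{-1},\ A_i,\ A_j,\ A_k & u_+ & B_1\\
\hline
A_i,\ A_j,\ A_k,\ B_1 & A_1 & A_{-1}\\
A_1,\ A_i,\ A_j,\ B_1 & A_k & B_{-i}\\
A_{-1},\ A_i,\ A_k,\ B_1 & A_j & B_i\\
\hline
A_{-1},\ A_i,\ B_1,\ B_i & A_k & B_j\\
A_{-1},\ A_k,\ B_1,\ B_i & A_i & B_k\\
A_i,\ A_k,\ B_1,\ B_i & A_{-1} & B_{-k}
\end{array}$$
\caption{The edges of $P_t\subset\matH^5$ for $t\in(0,1)$, up to symmetries and $\omega$. A finite endpoint is indicated by the fifth wall that contains it.}\label{edges:table}
\end{table}

\begin{prop}\label{finite:prop}
For $t\in(0,1)$ the polytope $P_t$ has finite volume. It has exactly two ideal vertices $u_+$ and $u_-$, whose links are four-cubes.
\end{prop}
\begin{proof}
For all $t\in[0,1]$, the eight walls $A_g$ have the Gram matrix of a four-cube, and so do the eight walls $B_g$. These Euclidean sets give the ideal vertices $u_+$ and $u_-$.

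An edge is a set of four pairwise adjacent walls $\{A_h\}_{h\in X}\cup\{B_g\}_{g\in Y}$. We show that it is equivalent to one in Table \ref{edges:table}. Since $\omega$ preserves adjacency, we may suppose that $|Y|\leq 2$.
\begin{itemize}
\item If $Y$ is empty, then $X$ is obtained from $\{1,i,j,k\}$ by one of the 16 choices of signs. The group $Q$ preserves the parity of the number of minus signs. It acts freely on these choices, because its only involution $-1$ fixes none. There are thus two orbits, listed in the first two rows.
\item If $|Y|=1$, we may suppose that $Y=\{1\}$. Then $X$ is a triple in $D(1)$ that does not contain both $1$ and $-1$. Up to a cyclic permutation of $i,j,k$, we get the next three rows.
\item If $Y=\{g,g'\}$, we order it so that $g^{-1}g'\in\{i,j,k\}$, and we may then suppose that $Y=\{1,i\}$. Now $X$ is a pair in $D(1)\cap D(i)=\{-1,i,k\}$, and we get the last three rows.
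\end{itemize}
The values of $D$ listed above show that each wall on the right of the table is adjacent to the four walls on its left. By Lemma \ref{elliptic:lemma} every edge has two endpoints, and Theorem \ref{Vinberg:teo} applies.
\end{proof}

\subsection*{The Lambert cubes}
A \emph{Lambert cube} is a compact hyperbolic polyhedron, combinatorially a cube, that is right-angled except at three pairwise disjoint edges, one in each direction. We call these edges \emph{essential}.

\begin{prop}\label{Lambert:prop}
For $t\in(0,1)$, each red ridge is a Lambert cube. Its essential edges are its intersections with the green ridges. They have dihedral angle $\varphi$ and length $d$, where $\cosh d=\cos\theta+\cos\varphi$. The same holds after exchanging red with green and $\theta$ with $\varphi$.

The family $P_t$ is $2$-admissible.
\end{prop}
\begin{proof}
Thanks to $Q$ and $\omega$, it is enough to study the red ridge $R=A_1\cap B_1$. It is incident to neither $u_+$ nor $u_-$, so it is compact. The walls adjacent to both $A_1$ and $B_1$ are orthogonal to them. There are six, and they form three non-adjacent pairs
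\begin{equation}\label{cube:eqn}
\{A_i,B_{-j}\},\qquad \{A_j,B_{-k}\},\qquad \{A_k,B_{-i}\},
\end{equation}
each with product $-2s$. The only other non-orthogonal pairs among them are the green pairs
$$\{A_i,B_{-i}\},\qquad \{A_j,B_{-j}\},\qquad \{A_k,B_{-k}\}.$$
Hence $R$ is a Lambert cube, with opposite faces as in \eqref{cube:eqn}. Each essential edge is the common perpendicular of one of the pairs \eqref{cube:eqn}, so $\cosh d=2s=\cos\theta+\cos\varphi$.

At $t=0$ the green pairs become orthogonal, while $\{A_1,B_1\}$ and the pairs \eqref{cube:eqn} have product $-1$. Thus $S_R$ acquires the Gram matrix of a four-cube, which proves (A4). Conditions (A2) and (A3) follow from Lemma \ref{elliptic:lemma} and Proposition \ref{finite:prop}, and (A1) was checked above.
\end{proof}

\subsection*{The endpoints}
The right-angled polytope $P^5$ is defined by the sixteen vectors $\frac12(1,\pm1,\pm1,\pm1,\pm1,\pm1)$ with an even number of minus signs \cite[Section 1.1]{IMM}. It is made of 1920 simplices of volume $7\zeta(3)/15360$, so its volume is $\frac78\zeta(3)$ \cite[Section 2]{RT}.

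\begin{prop}\label{P5:prop}
Both $P_0$ and $P_1$ are isometric to $P^5$.
\end{prop}
\begin{proof}
At $t=0$ we have $u_\pm=\frac12(e_0\pm e_5)$ and
$$q=\tfrac12(-1+i+j+k),\qquad q^2=\tfrac12(-1-i-j-k).$$
The sets $Qq$ and $Qq^2$ consist of the quaternions $\frac12(\pm1\pm i\pm j\pm k)$ with an odd and an even number of minus signs, respectively. Multiply the quaternions by $q$ on the right, and change the sign of $e_5$. This isometry sends $A_g$ to $gq+u_-$ and $B_g$ to $gq^2+u_+$, and these are the vectors defining $P^5$. Finally, $P_1$ is isometric to $P_0$ via $\omega$.
\end{proof}

\subsection{The compact four-dimensional family}\label{four:subsection}
Let $v_1,\ldots,v_5\in\matR^4$ be the vertices of a regular simplex inscribed in the unit sphere, so that $v_i\cdot v_j=-\frac14$ for $i\neq j$. For $t\in[0,1]$ we define $a,b>0$ by
$$\mu=\left(\frac32\right)^{1-2t},\qquad a^2=\frac\mu4,\qquad b^2=\frac1{4\mu}.$$

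\begin{defn}
The polytope $P_t\subset\matH^4$ is defined by the ten unit vectors
$$A_i=\frac{(a,v_i)}{\sqrt{1-a^2}},\qquad B_i=\frac{(b,-v_i)}{\sqrt{1-b^2}},\qquad i=1,\ldots,5.$$
The ten pairs $\{A_i,A_j\}$ are red, and the ten pairs $\{B_i,B_j\}$ are green.
\end{defn}

\begin{prop}\label{four:prop}
The family $P_t\subset \matH^4$ is $3$-admissible, and $\sec\theta+\sec\varphi=3$. For $t\in(0,1)$ the polytope is compact, and its elliptic sets are the sets
$$\{A_i\}_{i\in I}\cup\{B_j\}_{j\in J}\quad\text{with}\quad I\cap J=\emptyset,\quad |I|,|J|\leq 2.$$
The red and green ridges are equilateral triangles, with inner angles $\varphi$ and $\theta$ respectively.
\end{prop}
\begin{proof}
Since $ab=\frac14$, we have $\langle A_i,B_j\rangle=0$ for $i\neq j$, and $\langle A_i,B_i\rangle<-\frac54$. The remaining products give
$$\cos\theta=\frac{a^2+\frac14}{1-a^2}=\frac{1+\mu}{4-\mu},\qquad \cos\varphi=\frac{b^2+\frac14}{1-b^2}=\frac{1+\mu}{4\mu-1}.$$
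Hence $\sec\theta+\sec\varphi=3$. As $\mu$ decreases from $\frac32$ to $\frac23$, the value $\cos\theta$ decreases from $1$ to $\frac12$ and $\cos\varphi$ increases from $\frac12$ to $1$. This proves (A1).

The Gram matrix of three walls $A_i$ has the eigenvalue $1-2\cos\theta\leq 0$, and similarly for three walls $B_j$. So every elliptic set has the stated form. For $t\in(0,1)$ all sets of this form are elliptic, and they satisfy (A2). If $|I|+|J|=3$, each of the two unused indices can be added to the smaller of $I$ and $J$. Thus every edge has two finite endpoints, $P_t$ is compact, and (A3) holds.

The red ridge $A_1\cap A_2$ is the triangle cut out by $B_3,B_4,B_5$, which are orthogonal to $A_1$ and $A_2$. At $t=0$ we have $\theta=0$ and $\varphi=\frac\pi3$, so these five walls have the Gram matrix of a right prism over an equilateral Euclidean triangle. The other red and green ridges are analogous, and (A4) follows.
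\end{proof}

The group $\mathcal S_5$ acts by symmetries of this family, by permuting the vectors $v_i$.

\begin{rem}
The polytopes $P_0$ and $P_1$ are ideal rectified simplices, and the others are combinatorially bitruncated simplices, like the projective polytopes of \cite{LMR}. For $t\in(0,1)$ the quotient $P_t/\mathcal S_5$ is combinatorially a product of two triangles. It has a linear diagram of the kind found in Esselmann's list \cite{E}, which suggested this family to us.
\end{rem}

\section{The manifolds}\label{manifolds:section}

We now turn the two families of polytopes into filling paths. In both cases we first build a large and very symmetric cone-manifold $N_t$, and then divide it by a finite group acting freely to get $M_t$.

\subsection{Colourings}
We use the standard gluing construction for reflection groups \cite[Chapter 5]{D}. It extends the colouring technique of \cite[Section 4.1]{MR} by allowing the colours to lie in any finite group.

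Let $P_t$ be an $m$-admissible family. For a set $S$ that is elliptic when $t\in(0,1)$, let $W_S$ be the Coxeter group generated by $S$ in which the product of two distinct generators has order $m$ if they form a red or green pair, and order $2$ otherwise. A \emph{colouring} assigns to each wall $w$ an involution $\lambda(w)$ in a finite group $F$. We require that these involutions generate $F$, and that $\lambda$ induces an injective homomorphism $W_S\to F$ for every such $S$.

For $x\in P_t$, let $F_x<F$ be generated by the colours of the walls containing $x$. We set
$$N_t=(F\times P_t)/_\sim,\qquad (f,x)\sim(f',x)\ \Longleftrightarrow\ f^{-1}f'\in F_x .$$
An \emph{automorphism} of the colouring is a pair $(\tau,\gamma)$, where $\gamma$ is a symmetry of the family and $\tau$ is a permutation of $F$ such that
$$\tau\big(f\lambda(w)\big)=\tau(f)\,\lambda(\gamma w)$$
for all $f\in F$ and all walls $w$. It acts isometrically on each $N_t$ by $[f,x]\mapsto[\tau(f),\gamma x]$.

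\begin{prop}\label{gluing:prop}
Let $H$ be a group of automorphisms of the colouring that acts freely on $N_t$ for all $t\in[0,1]$. Then $N_t/H$ is a filling path. The submanifolds $T$ and $K$ are formed by the red and the green ridges respectively, and
$$\alpha=2m\theta,\qquad \beta=2m\varphi.$$
\end{prop}
\begin{proof}
Let $S$ be the set of walls containing a point $x\in P_t$. By (A2), the tangent cone of $P_t$ at $x$ is an orthogonal product. Its factors are $\matR^{n-|S|}$, a plane sector of angle $\theta$ if $S$ contains a red pair, a plane sector of angle $\varphi$ if $S$ contains a green pair, and a half-line for each remaining wall. The group $F_x\cong W_S$ is the corresponding product of dihedral groups of order $2m$ and groups of order two.

The copies of $P_t$ around $[f,x]$ are indexed by $fF_x$, and they are glued factor by factor. Each half-line becomes a line, and the sectors become $E_{2m\theta}$ and $E_{2m\varphi}$. So $N_t$ has the required singularities for $t\in(0,1)$, and its singular set is compact by (A4). It is connected and has finite volume. It is complete because the projection to $P_t$ is proper and $1$-Lipschitz.

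By Lemma \ref{limit:lemma}, the same discussion applies at $t=0$. There are now no red ridges and $2m\varphi=2\pi$. Hence $N_0$ is a complete finite-volume hyperbolic manifold, in which the green ridges form a totally geodesic submanifold. The case $t=1$ is analogous. All these properties pass to the quotient by the free action of the finite group $H$.

The homeomorphisms of Lemma \ref{topology:lemma} preserve the walls and are equivariant, so they can be glued and they descend to the quotients. They identify all the spaces $N_t/H$ with $t\in(0,1)$, together with their red and green loci, with a single triple $(\interior M,T,K)$. Here the compact manifold $M$ is obtained by truncating the ideal vertices. They also identify $N_0/H$ with $\interior M\setminus T$ and its green locus with $K\setminus T$, and similarly at $t=1$. On any given compact subset of $N_0/H$, these maps can be chosen with local bilipschitz constants tending to $1$ as $t\to 0$. This gives the convergence at $t=0$, and the same holds at $t=1$.

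Finally, a generic loop in $\interior M\setminus(T\cup K)$ lifts to a path in $N_t$ that crosses some walls $w_1,\ldots,w_l$, and whose endpoints differ by some $(\tau,\gamma)\in H$. These data do not depend on $t$. The holonomy of the loop is the product of the reflections in $w_1,\ldots,w_l$ and of $\gamma$, so it is analytic in $t\in[0,1]$.
\end{proof}

\subsection{The cone five-manifolds $N_t$}
Let $P_t\subset\matH^5$ be the family of Section \ref{five:subsection}. Let $V$ be the group algebra of $Q/\{\pm1\}$ over $\matF_2$, with basis $[1],[i],[j],[k]$. We take the additive group $F=V\times V$ and set
$$\lambda(A_g)=([g],0),\qquad \lambda(B_g)=(0,[g]).$$
The eight colours form a basis of $F$, and two walls of the same colour are never adjacent, so $\lambda$ is a colouring. By Proposition \ref{gluing:prop} we get a filling path $N_t$, made of $256$ copies of $P_t$.

The manifold $N_t$ is orientable: we orient the copy indexed by $(X,Y)\in F$ according to the parity of the number of non-zero coordinates of $(X,Y)$.

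\begin{prop}\label{Nt:prop}
Let $t\in(0,1)$. The preimage in $N_t$ of each red or green ridge is a single three-torus with trivial normal bundle. Each red torus meets the union of the green ones in twelve circles of length $4d$, where $\cosh d=\cos\theta+\cos\varphi$. The cone-manifold $N_t$ has 32 cusps, whose sections are four-tori.
\end{prop}
\begin{proof}
Both $Q$ and $\omega$ preserve the partition of the walls by colours, so we only consider $R=A_1\cap B_1$. The walls $A_1,B_1$ and the six walls in \eqref{cube:eqn} have eight distinct colours, which form a basis of $F$.

A neighbourhood of $R$ in $P_t$ is homeomorphic to the product of three segments and a sector, and its 256 copies are glued factor by factor. Each segment has two distinct colours at its ends and gives a circle made of four segments. The sector gives a disc. The preimage of the neighbourhood is therefore $S^1\times S^1\times S^1\times D^2$.

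An edge of $R$ is the product of one segment with an endpoint of each of the other two. Each endpoint has two preimages in its circle, so the edge lifts to four circles, each made of four edges. The three essential edges give twelve circles, whose length is given by Proposition \ref{Lambert:prop}.

The link of $u_+$ is a four-cube whose four pairs of opposite facets are coloured by the basis of $V\times 0$. Its preimage consists of 16 four-tori, indexed by the second coordinate of $F$. Likewise, the 16 cusps above $u_-$ are indexed by the first coordinate.
\end{proof}

\begin{cor}\label{IMM:cor}
The fibred hyperbolic five-manifold $M^5$ of \cite[Section 1.3]{IMM} is the starting point of a filling path that fills its eight large cusps.
\end{cor}
\begin{proof}
That manifold is obtained from $P^5$ with eight colours, by giving the same colour to two walls when their vectors differ exactly in the signs of the coordinates $x_1,\ldots,x_4$. Under the isometry of Proposition \ref{P5:prop}, these are the pairs $A_{\pm g}$ and $B_{\pm g}$. Hence $M^5=N_0$. Its large cusps are those that do not lie above $u_\pm$ \cite[Section 1.4]{IMM}.
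\end{proof}

\subsection{The cone five-manifolds $M_t$}
We would like to divide $N_t$ by $Q$, which permutes the eight red ridges freely and transitively, and also the eight green ones. The obvious action of $Q$ on $N_t$ has fixed points, so we twist it with some translations of $V$.

\begin{lemma}\label{affine:lemma}
The formulas
$$i\star X=[i]X+[1]+[j],\qquad j\star X=[j]X+[1]+[k]$$
define a free affine action of $Q$ on $V$. The linear part of $g\in Q$ is the multiplication by $[g]$, and the action preserves the parity of the number of non-zero coordinates.
\end{lemma}
\begin{proof}
The composition of the two maps is $i\star(j\star X)=[k]X+[1]+[i]$. Each of these three maps has square
$$X\longmapsto X+[1]+[i]+[j]+[k].$$
Since $Q=\langle i,j\mid i^2=j^2=(ij)^2\rangle$, we get an action in which $-1$ acts as this translation. Every non-trivial subgroup of $Q$ contains $-1$, so the action is free. The last assertions hold for the two generators, hence for all of $Q$.
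\end{proof}

\begin{proof}[Proof of Theorem \ref{main:teo}]
We let $g\in Q$ act on $N_t$ by
$$\big[(X,Y),x\big]\longmapsto\big[(g\star X,g\star Y),gx\big].$$
This is an automorphism of the colouring, because $g\star(X+[h])=g\star X+[gh]$. It preserves the orientation of $N_t$, because $g$ preserves both the orientation of $\matH^5$ and the parities of $X$ and $Y$.

For every $t\in[0,1]$, the element $-1$ sends each wall of $P_t$ to a disjoint wall, so its fixed points in $P_t$ are interior. By Lemma \ref{affine:lemma} it sends each copy of $P_t$ to a different copy. Therefore $-1$ has no fixed point in $N_t$, and $Q$ acts freely. By Proposition \ref{gluing:prop}, the quotient $M_t=N_t/Q$ is a filling path on an orientable manifold $M$, with $\alpha=4\theta$ and $\beta=4\varphi$.

We now apply Proposition \ref{Nt:prop}. The group $Q$ permutes the eight disjoint red tori freely and transitively, so a neighbourhood of one of them projects homeomorphically onto a neighbourhood of $T$. The same holds for the green tori and $K$. Thus $T$ and $K$ are three-tori with trivial normal bundles, and they meet in twelve circles of length $\ell=4d$. Together with \eqref{relation:eqn}, this gives the two formulas in the statement.

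Since $Q$ acts freely on $V$, it permutes the 32 cusps freely, and $\partial M$ consists of four four-tori. Removing $T$ or $K$ creates a fifth cusp. Finally, by Proposition \ref{P5:prop} each of $M_0$ and $M_1$ is made of $256/8=32$ copies of $P^5$, and hence has volume $28\zeta(3)$.
\end{proof}

\subsection{The closed cone four-manifolds}
Let now $P_t\subset\matH^4$ be the family of Section \ref{four:subsection}. We take $F=\mathcal S_6\times\mathcal S_6$ and colour the walls with transpositions:
$$\lambda(A_i)=\big((i\ 6),1\big),\qquad \lambda(B_i)=\big(1,(i\ 6)\big).$$
For $I\subset\{1,\ldots,5\}$, let $\mathcal S(I)$ be the group of permutations of $I\cup\{6\}$. The colours of an elliptic set as in Proposition \ref{four:prop} generate $\mathcal S(I)\times\mathcal S(J)$. Since $\mathcal S_3$ is dihedral of order six, $\lambda$ is a colouring. The resulting cone-manifold $N_t$ is closed for $t\in(0,1)$.

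Let $G<\mathcal S_6$ be the group ${\rm PGL}_2(\matF_5)$, of order $120$, acting on the six points of the projective line. It is sharply $3$-transitive, so only the identity fixes three points. Let $\rho=(1\ 2\ 3)$. We let
$$H=G\times G\times\langle\rho\rangle$$
act on $N_t$ by
$$(g,g',\sigma)\cdot\big[(f,f'),x\big]=\big[(gf\sigma^{-1},g'f'\sigma^{-1}),\sigma x\big].$$
These are automorphisms of the colouring, because $(i\ 6)\sigma^{-1}=\sigma^{-1}(\sigma(i)\ 6)$.

\begin{lemma}
The group $H$ acts freely on $N_t$ for all $t\in[0,1]$.
\end{lemma}
\begin{proof}
Suppose that $(g,g',\sigma)$ fixes $[(f,f'),x]$, and let $I,J$ index the walls containing $x$. Then $\sigma$ fixes $x$, so it preserves $I$ and $J$, and
$$f^{-1}gf\in\mathcal S(I)\sigma,\qquad f'^{-1}g'f'\in\mathcal S(J)\sigma .$$
If $\sigma=1$, each of $g$ and $g'$ fixes at least three points, hence $g=g'=1$.

If $\sigma\neq1$, then $I$ and $J$ lie in $\{4,5\}$, since they have at most two elements. They are disjoint, so one of them, say $I$, has at most one element. The group $\mathcal S(I)$ then has order at most two and commutes with $\sigma$. It follows that $f^{-1}g^2f=\sigma^2$, so $g^2\in G$ is a $3$-cycle. This is impossible, since a $3$-cycle fixes three points.
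\end{proof}

By Proposition \ref{gluing:prop}, the quotient $M_t=N_t/H$ is a filling path on a closed four-manifold $M$, with $\alpha=6\theta$ and $\beta=6\varphi$. It is made of $720^2/(3\cdot120^2)=12$ copies of $P_t$.

\begin{prop}\label{Klein:prop}
Each of $T$ and $K$ consists of four Klein bottles with trivial normal bundles.
\end{prop}
\begin{proof}
We treat $T$, since the argument for $K$ is the same. Consider first $N_t'=N_t/(G\times G)$. Its copies of $P_t$ are indexed by $C\times C$, where $C=G\backslash\mathcal S_6$ has six elements. If $|I|=2$, the group $\mathcal S(I)$ meets every conjugate of $G$ trivially, so it acts freely and transitively on $C$. (The five transpositions $(i\ 6)$ thus colour the edges of the complete graph on $C$. This is the pattern used in \cite{KoSl,LMR}.)

A neighbourhood of the red ridge $A_i\cap A_j$ is homeomorphic to the product of a sector and a triangle. The first factor $C$ glues six sectors into a disc. The second glues six triangles into a closed surface $\Sigma_{ij}$, via the transpositions $(l\ 6)$ with $l\neq i,j$. The preimage of the neighbourhood in $N_t'$ is therefore $D^2\times\Sigma_{ij}$.

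All six triangles meet at each vertex of $\Sigma_{ij}$. So the surface is connected, with three vertices and nine edges, and $\chi(\Sigma_{ij})=0$. The group $G$ contains a $4$-cycle that fixes $i$ and $j$, namely a conjugate of $y\mapsto 2y$. This is a product of an odd number of transpositions $(l\ 6)$ with $l\neq i,j$, and it yields a closed chain of mirrored triangles of odd length. Hence $\Sigma_{ij}$ is a Klein bottle.

The group $\langle\rho\rangle$ permutes nine of these ten surfaces in three free orbits, and it acts freely on $\Sigma_{45}$. So $T$ consists of four Klein bottles, and only the normal bundle $\nu$ of $\Sigma_{45}/\langle\rho\rangle$ remains to be examined. It becomes trivial on a cover of odd degree, hence $w_1(\nu)=w_2(\nu)=0$. On a Klein bottle, reduction modulo two is injective on the second integral cohomology group. The orientable plane bundle $\nu$ thus has zero Euler class and is trivial.
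\end{proof}

\begin{proof}[Proof of Theorem \ref{closed:teo}]
After Propositions \ref{four:prop} and \ref{Klein:prop}, only some counting is left. The polytope $P_t$ has 10 walls, 20 right-angled ridges, 10 red and 10 green ridges. It has 30 edges lying in a red ridge and 30 lying in a green one. Each of its 30 vertices lies in one red and one green ridge.

It follows that $T\cap K$ consists of $12\cdot30/36=10$ points, and that $T$ is made of $12\cdot10/6=20$ triangles of area $\pi-3\varphi$. Hence $\Area(T)=10(2\pi-\beta)$, and similarly $\Area(K)=10(2\pi-\alpha)$.

Poincar\'e's formula (see \cite[Section 2.1]{MR}) says that the volume of a compact hyperbolic four-polytope is $\frac{4\pi^2}3$ times the alternating sum, over all strata, of the fraction of the full solid angle occupied by the polytope. With $x=\frac\theta{2\pi}$ and $y=\frac\varphi{2\pi}$, this sum is
$$1-\frac{10}2+\frac{20}4+10(x+y)-30\,\frac{x+y}2+30xy=\frac16+\frac56(1-6x)(1-6y).$$
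Multiplying by $12\cdot\frac{4\pi^2}3$ gives the formula for $\Vol(M_t)$.

When $x=y=\frac16$, each stratum is weighted by $1/|W_S|$, and twelve times the sum counts the cells of $M$ with signs. Therefore $\chi(M)=2$. Removing Klein bottles does not change the Euler characteristic, so $M_0$ and $M_1$ have volume $\frac{4\pi^2}3\cdot 2$ by the Gauss--Bonnet theorem.
\end{proof}

\section{Higher dimensions}\label{higher:section}

In our examples $T\cap K$ consists of points or circles. We now show that this is forced: the intersection is a closed hyperbolic manifold, while its fundamental group comes from a cusp.

\begin{proof}[Proof of Theorem \ref{six:teo}]
Let $T'$ be a component of $T$. By compactness and the local models, a thin closed tube $U$ around $T'$ in the cone metric is a disc bundle $p\colon U\to T'$ with
$$U\cap T=T',\qquad U\cap K=p^{-1}(T'\cap K).$$
The set $U\setminus T'$ is a neighbourhood of one end of $X\setminus T$. In the complete hyperbolic metric this end is a cusp. We can thus find a cusp neighbourhood $C=B/\Lambda$ and a thinner tube $U'$ such that
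$$U'\setminus T'\ \subset\ C\ \subset\ U\setminus T'.$$
Here $B\subset\matH^n$ is an open horoball, and the group $\Lambda$ is virtually abelian.

If $T'$ meets $K$, let $Z$ be a component of $T'\cap K$ and let $L=K\setminus T$. Otherwise, let $Z=T'$ and $L=X\setminus T$. In the cone metric, $Z$ is a closed non-singular hyperbolic manifold of dimension $n-4$ or $n-2$. In the complete metric, $L$ is a properly embedded totally geodesic submanifold.

The set $Y=p^{-1}(Z)\cap(U'\setminus T')$ is a bundle of punctured discs over $Z$. It is connected, and so lies in one component $C'$ of $L\cap C$. We have $p(C')=Z$. This is clear in the second case; in the first, $p(C')$ is a connected subset of $T'\cap K$ that contains $Z$. The surjection induced by $p\colon Y\to Z$ therefore factors as
$$\pi_1(Y)\longrightarrow\pi_1(C')\longrightarrow\pi_1(Z).$$

A component of the preimage of $C'$ in $B$ is the intersection of $B$ with a totally geodesic subspace of $\matH^n$. It is convex, so $\pi_1(C')$ injects into $\Lambda$. Hence $\pi_1(C')$ is virtually abelian, and so is its quotient $\pi_1(Z)$.

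The fundamental group of a closed hyperbolic manifold of dimension at least two is not virtually abelian. We conclude that $n-4\leq\dim Z\leq 1$.
\end{proof}

\begin{rem}
The proof does not use the values of the cone angles, which may vary from one component to another. It does use that $K$ is embedded, and it says nothing about fillings in which $K$ is allowed to cross itself. We also do not know whether a closed five-manifold can support a filling path.
\end{rem}

\end{document}
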